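\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Short proofs for measurable abelian tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greb\'ik, Greenfeld, Rozho\v{n} and Tao proved a dilation lemma and a structure theorem for measurable tilings by abelian group actions. They used these to show that a measurable tiling of the torus $\T^d$ by translates of one set slides linearly to a rational tiling, with a more precise description for $d=1,2$. We give short, self-contained proofs of these results at full strength. The main simplification concerns the torus. One explicit choice of velocities works in every dimension, as follows from the dilation lemma by Lagrange interpolation, and the low-dimensional statements can be read off from the motion itself. No structure theorem, ergodic theory or theory of compact groups is needed for this.
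\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proofs of the theorems of Greb\'ik, Greenfeld, Rozho\v{n} and Tao \cite{GGRT} on measurable tilings, above all that of their main result on tilings of tori (Theorem~\ref{thm:torus} below).

\subsection{Dilation and structure of abelian tilings}

Let an abelian group $\Gamma$ act on a measure space $(X,\mu)$, with $\mu(X)>0$, by measurable maps that preserve null sets. For a finite set $F\subset\Gamma$ and a measurable set $A\subset X$, we write $F\odot A=X$, and speak of a \emph{tiling}, if
\[
\sum_{f\in F}\one_{fA}=1 .
\]
In additive notation we write $F\oplus A=X$. Relations between measurable functions or sets are understood up to null sets. Throughout, $n=|F|$. Since $A$ is not null, group elements $g_1,\dots,g_n$ with $\sum_i\one_{g_iA}=1$ are automatically distinct.

That a tiling survives the replacement of $F$ by $F^r=\{f^r:f\in F\}$ goes back to Tijdeman \cite{T}; see also \cite{S,CM,HK,B}. Greenfeld and Tao \cite{GT1} turned this into a structure theorem for tilings of $\Z^d$ by averaging over $r$. The measurable version combines \cite[Theorem~1.2 and Proposition~A.1]{GGRT}.

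\begin{theorem}[Dilation and structure]\label{thm:structure}
Suppose that $F\odot A=X$.
\begin{itemize}
\item[(i)] For every integer $r$ coprime to $n$, one has $F^r\odot A=X$.
\item[(ii)] If $\mu$ is $\sigma$-finite, there are measurable functions $\varphi_f\colon X\to[0,1]$, $f\in F$, with sum $1$, such that $\varphi_f$ is $f^n$-invariant, and $\varphi_f=\one_{fA}$ whenever $f^nA=A$. If $\mu$ is finite and invariant, then also $\int\varphi_f\,d\mu=\mu(A)$.
\end{itemize}
\end{theorem}

We prove (i) in Section~\ref{sec:dilation}. The idea is the classical one, and only the presentation is shorter: the usual Frobenius computation is recast as a count of words under rotation, as in McKay's proof of Cauchy's theorem \cite{M}. The double count and the case $r=-1$ are as in \cite[Section~2]{GGRT}. We prove (ii) in Section~\ref{sec:structure} with the averages of \cite{GT1,GGRT}. One appeal to weak-$*$ compactness replaces both the mean ergodic theorem and the measurable medial means used in \cite{GGRT}. Neither application below needs part (ii).

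\subsection{First application: factors of iid}

Let $G$ be a countable abelian group. Give $[0,1]^G$ the product Lebesgue measure and the action $(x\cdot\lambda)(y)=\lambda(x+y)$. A random set $A\subset G$ is a \emph{factor of iid} if $\one_A(x)=\Phi(x\cdot\lambda)$ for some Borel map $\Phi\colon[0,1]^G\to\{0,1\}$. In Section~\ref{sec:iid} we deduce \cite[Theorem~1.5]{GGRT} directly from dilation.

\begin{theorem}[Factor of iid tilings]\label{thm:iid}
Let $G=\Z^d\times G_0$ with $G_0$ finite abelian, and let $F\subset G$ be finite. Some factor of iid $A$ satisfies $F\oplus A=G$ almost surely if and only if $F=\{x_0\}\times F_0$, where $F_0\oplus A_0=G_0$ for some $A_0\subset G_0$.
\end{theorem}

\subsection{Second application: tilings of tori}

Now let $\R^d$ act by translation on $\T^d=\R^d/\Z^d$, with Haar probability measure $\mu$. The following is \cite[Theorem~1.7]{GGRT}.

\begin{theorem}[Sliding a tiling of a torus]\label{thm:torus}
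Suppose that $F\oplus A=\T^d$, with $F\subset\R^d$ finite and $A\subset\T^d$ measurable. There are velocities $v_f\in\R^d$, $f\in F$, with $f-v_f\in\Q^d$, for which the following hold.
\begin{itemize}
\item[(i)] For every $t\in\R$, the set $F^t=\{f+(t-1)v_f:f\in F\}$ satisfies $F^t\oplus A=\T^d$. Thus $F^1=F$ moves linearly, through tilings, to $F^0\subset\Q^d$.
\item[(ii)] If $d=2$ and $0\in F$, there is a non-zero $v\in\Z^2$ such that every $v_f$ lies in $\R v$. Moreover, $F$ can be partitioned into sets $F_j$ such that the velocity is constant on each $F_j$ and each $F_j+A$ is $\R v$-invariant.
\item[(iii)] If in addition $A$ is open and connected, then either all velocities vanish, or the $F_j$ can be chosen to have equal cardinalities and to lie, modulo $\Z^2$, each in one coset of $\R v$.
\item[(iv)] If $d=1$, all velocities are equal. Hence $F$ is a translate of $F^0\subset\Q$.
\end{itemize}
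\end{theorem}

We take $v_f=f-\rho(f)$, where $\rho$ is \emph{any} $\Q$-linear projection onto $\Q$, applied to each coordinate.

\begin{example}
Consider the tiling from \cite{GGRT} with $A=(0,\frac12)^2$ and
\[
F=\{(0,0),\ (\tfrac12,0),\ (\alpha,\tfrac12),\ (\alpha+\tfrac12,\tfrac12)\},\qquad \alpha\notin\Q .
\]
If $\rho(\alpha)=0$, the lower row of squares stands still and the upper row has velocity $(\alpha,0)$.
\end{example}

In \cite{GGRT}, part (i) comes from an orbit closure and the classification of compact abelian Lie groups. Parts (ii) and (iv) are proved independently of it, from the structure theorem and the ergodicity of irrational translations, with a second construction of the velocities. Part (iii) needs a further classification of tilings of an interval. In Section~\ref{sec:torus} we prove (i) first, by interpolation, and obtain the rest from it. The motion makes (iv) immediate. It also supplies the two facts behind (ii): the region covered by the tiles of a given velocity has its spectrum on finitely many lines, and regions of different velocities never collide. Part (iii) reduces to showing that one subset of the circle is invariant under a rotation. The whole proof consists of Sections~\ref{sec:dilation} and~\ref{sec:torus}.

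Several ingredients have precedents. Passing the dilation lemma to the Fourier side is due to Bhattacharya \cite{B}. Our interpolation is a form of the Vandermonde argument that splits a vanishing exponential sum into blocks; see Kolountzakis and Wang \cite[Lemma~1]{KW} and Tan and Zhang \cite[Section~2]{TZ}. Greenfeld and Tao \cite{GT2} use $\Q$-linear projections to make the coefficients of polynomials rational. The use of a trigonometric polynomial in Proposition~\ref{prop:parallel} comes from the second proof of \cite[Proposition~5.4]{GGRT}, and the comparison of two multiplicities in Lemma~\ref{lem:cut} comes from \cite[Lemma~5.6]{GGRT}. Part (iv) also follows from \cite{LW} or \cite[Lemma~2]{KW}, and an analogue of (ii) for polygonal tiles is in \cite[Section~2]{DGGM}. None of these results is assumed below.

\section{The dilation lemma}\label{sec:dilation}

We prove Theorem~\ref{thm:structure}(i). If $n=1$, then $A=X$ and the claim is trivial. Otherwise $r$ is a product of factors, each equal to $-1$ or to a prime $p\nmid n$. A dilate of $F$ that tiles again has $n$ elements, so it is enough to treat one factor.

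Put $N=\sum_{g\in F}\one_{g^rA}$. By commutativity,
\[
\sum_{f\in F}N(f^{-1}x)=\sum_{g\in F}\sum_{f\in F}\one_{fA}(g^{-r}x)=n
\]
for almost every $x$. The left side has $n$ terms, so either of the inequalities $N\le1$ and $N\ge1$ forces $N=1$.

If $r=-1$, then $f^{-1}A\cap g^{-1}A=(fg)^{-1}(gA\cap fA)$ is null for distinct $f,g\in F$. Thus $N\le 1$.

If $r=p$, consider the words $(f_1,\dots,f_p)$ in the alphabet $F$ for which $x\in f_1\cdots f_pA$. For almost every $x$ there are exactly $n^{p-1}$ of them, because the first $p-1$ letters are arbitrary and determine the last. Cyclic rotation permutes these words, in orbits of size $1$ or $p$. As $p\nmid n^{p-1}$, one of the words is constant, so $x\in f^pA$ for some $f\in F$. Thus $N\ge1$. \qed

\section{The structure theorem}\label{sec:structure}

We prove Theorem~\ref{thm:structure}(ii). By part (i), the functions
\[
\varphi_{f,M}=\frac1M\sum_{m=0}^{M-1}\one_{f^{1+mn}A},\qquad f\in F,
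\]
have sum $1$. They take values in $[0,1]$, and composing $\varphi_{f,M}$ with $f^n$ changes it by at most $1/M$. By the Banach--Alaoglu theorem, the tuples $(\varphi_{f,M})_{f\in F}$ have a weak-$*$ cluster point $(\varphi_f)_{f\in F}$ in $L^\infty(\mu)^n$ as $M\to\infty$.

Composition with $\gamma\in\Gamma$ is weak-$*$ continuous, being adjoint to the map sending $h\in L^1(\mu)$ to the density of $\gamma_*(h\mu)$. So the $\varphi_f$ take values in $[0,1]$, have sum $1$, and are $f^n$-invariant. If $f^nA=A$, then $\varphi_{f,M}=\one_{fA}$ for all $M$. If $\mu$ is finite and invariant, then $1\in L^1(\mu)$ and $\int\varphi_{f,M}\,d\mu=\mu(A)$ for all $M$. Both identities pass to the limit. \qed

\section{Tilings that are factors of iid}\label{sec:iid}

We prove Theorem~\ref{thm:iid}. Suppose that $\Phi$ defines a tiling, and let $E=\Phi^{-1}(1)$. Since $f\cdot E$ is the event $0\in f+A$, we have $F\odot E=[0,1]^G$, and $E$ has probability $1/n$. For distinct $f,f'\in F$, dilation shows that
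\[
E\cap\big((1+mn)(f-f')\cdot E\big)
\]
is null for every $m\ge0$. If $f-f'$ had infinite order, the probability of this event would tend to $1/n^2$, as one sees by approximating $E$ by events depending on finitely many coordinates. Hence $F=\{x_0\}\times F_0$. Restricting a tiling to one coset of $G_0$ shows that $F_0$ tiles $G_0$.

For the converse we use the construction of \cite{GGRT}. Given $F_0\oplus A_0=G_0$, let $g(x)\in G_0$ be the almost surely unique minimizer of $\lambda(x,\cdot)$. Then $A=\{(x,g(x)+a):x\in\Z^d,\ a\in A_0\}$ is a factor of iid with $F\oplus A=G$. \qed

\section{Tilings of a torus}\label{sec:torus}

We prove Theorem~\ref{thm:torus}. Write $e(\theta)=e^{2\pi i\theta}$ and $\widehat u(k)=\int u(x)e(-k\cdot x)\,d\mu(x)$ for $k\in\Z^d$.

Let $V\subset\R$ be the finite-dimensional $\Q$-vector space spanned by $1$ and the coordinates of the points of $F$. Choose a $\Q$-linear map $\rho\colon V\to\Q$ with $\rho(1)=1$, apply it coordinatewise, and set
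\[
v_f=f-\rho(f).
\]
Then $f-v_f\in\Q^d$. For $k\in\Z^d$ we have $k\cdot(v_f-v_{f'})=\theta-\rho(\theta)$, where $\theta=k\cdot(f-f')$. Therefore
\begin{equation}\label{eq:rational}
k\cdot(f-f')\in\Q\quad\Longrightarrow\quad k\cdot v_f=k\cdot v_{f'} .
\end{equation}
Part (i) is the following lemma with $s=t-1$.

\begin{lemma}[Sliding]\label{lem:slide}
For every $s\in\R$, one has $\sum_{f\in F}\one_{f+sv_f+A}=1$.
\end{lemma}

\begin{proof}
The $k$-th Fourier coefficient of the left side is
\[
\widehat{\one_A}(k)\sum_{f\in F}e(-k\cdot f)\,e(-s\,k\cdot v_f).
\]
For $k=0$ this is $n\mu(A)=1$. Let $k\ne0$ with $\widehat{\one_A}(k)\neq0$, and put $z_f=e(-n\,k\cdot f)$. Taking the $k$-th coefficient in the tilings $(1+mn)F\oplus A=\T^d$ gives $\sum_f e(-k\cdot f)z_f^m=0$ for all $m\ge0$. Hence
\[
\sum_{f\in F}e(-k\cdot f)\,P(z_f)=0
\]
for every complex polynomial $P$. If $z_f=z_{f'}$, then $k\cdot v_f=k\cdot v_{f'}$ by \eqref{eq:rational}. By Lagrange interpolation we may therefore choose $P$ with $P(z_f)=e(-s\,k\cdot v_f)$ for all $f\in F$, and the coefficient vanishes.
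\end{proof}

Let $w_1,\dots,w_J$ be the distinct velocities. Put
\[
F_j=\{f\in F:v_f=w_j\},\qquad U_j=F_j+A,\qquad u_j=\one_{U_j}.
\]
Each $U_j$ has positive measure, and Lemma~\ref{lem:slide} reads
\begin{equation}\label{eq:motion}
\sum_{j=1}^J u_j(x-sw_j)=1\qquad(s\in\R).
\end{equation}
For $k\ne0$ this gives $\sum_j\widehat{u_j}(k)\,e(-s\,k\cdot w_j)=0$ for all $s$. Exponentials with distinct frequencies are linearly independent, so
\begin{equation}\label{eq:spectrum}
k\neq0,\ \ \widehat{u_j}(k)\ne0\quad\Longrightarrow\quad k\cdot(w_j-w_i)=0\ \text{ for some } i\ne j .
\end{equation}

\subsection{Dimension one}

If $d=1$, the conclusion of \eqref{eq:spectrum} is impossible, so $u_1$ is constant. Thus $U_1=\T$ and $J=1$, which is (iv).

\subsection{Dimension two}

In the plane, ``some $i$'' in \eqref{eq:spectrum} improves to ``every $i$''.

\begin{proposition}\label{prop:parallel}
Let $d=2$, $i\ne j$ and $w=w_j-w_i$. Then $\widehat{u_j}(k)=0$ unless $k\cdot w=0$.
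\end{proposition}

\begin{proof}
Fix a real number $\xi\ne0$. By \eqref{eq:spectrum}, $\widehat{u_j}$ is supported on finitely many lines through the origin. The line $k\cdot w=\xi$ misses the origin, so it meets each of them at most once. Hence
\[
p(x)=\sum_{k\cdot w=\xi}\widehat{u_j}(k)\,e(k\cdot x)
\]
is a trigonometric polynomial.

By \eqref{eq:motion}, the intersection $(U_j+sw)\cap U_i$ is null for every $s$. So the averages
\[
\frac1T\int_0^T e(s\xi)\,u_j(x-sw)\,ds
\]
vanish almost everywhere on $U_i$. Their $k$-th Fourier coefficient is $\widehat{u_j}(k)$ times the mean of $e(s(\xi-k\cdot w))$ over $[0,T]$. By Parseval's identity and dominated convergence, they converge to $p$ in $L^2$ as $T\to\infty$. Thus the real-analytic function $p$ vanishes on a set of positive measure, and so all its coefficients are zero.
\end{proof}

Now let $0\in F$, and number the velocities so that $w_1=0$. If $J=1$, all velocities vanish and $U_1=\T^2$, so (ii) and (iii) hold with any non-zero $v\in\Z^2$. Assume from now on that $J\ge2$.

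Then $u_1$ is not constant, so $\widehat{u_1}(k)\ne0$ for some $k\ne0$. By Proposition~\ref{prop:parallel}, every $w_i$ is orthogonal to $k$. Hence every $w_i$ lies in $\R v$, where $v\in\Z^2$ is a primitive vector orthogonal to $k$. For $i\neq j$, the difference $w_j-w_i$ is now a non-zero multiple of $v$. The proposition therefore shows that all frequencies of $u_j$ are orthogonal to $v$, which means that $U_j$ is $\R v$-invariant. This proves (ii).

\subsection{Connected tiles in dimension two}

Suppose also that $A$ is open and connected. After a change of coordinates in $\mathrm{SL}_2(\Z)$, we have $v=(1,0)$ and $U_j=\T\times Y_j$, where the sets $Y_j$ are disjoint up to null sets.

Let $I$ be the projection of $A$ to the second coordinate, and let $\psi(y)$ be the length of the horizontal slice of $A$ at height $y$. Then $I$ is open and connected, and $\psi$ is positive on $I$ and zero elsewhere. Let $y_f\in\T$ be the second coordinate of $f$, and put $I_f=y_f+I$. Integrating the tiling horizontally gives
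\begin{equation}\label{eq:slices}
\sum_{f\in F}\psi(y-y_f)=1 .
\end{equation}

If $f\in F_j$, then $I_f\subset Y_j$ up to a null set. So the open sets $I_f$ and $I_{f'}$ are disjoint whenever $v_f\ne v_{f'}$. As $J\ge2$, it follows that $I$ is an arc of length $\ell\le\frac12$, and after translating $A$ we may take $I=(0,\ell)$. Since $\T$ is connected, it also follows that some point of $\T$ lies in none of the arcs $I_f$. Call such a point a \emph{cut}.

\begin{lemma}\label{lem:cut}
If $c$ is a cut, then so is $c+\ell$.
\end{lemma}

\begin{proof}
Suppose that $a$ of the arcs $I_f$ begin at $c$ and $b$ of them end at $c$, counted with multiplicity. For small $\varepsilon>0$, only the former meet $(c,c+\varepsilon)$ and only the latter meet $(c-\varepsilon,c)$. So \eqref{eq:slices} gives
\[
a\psi=1\ \text{ on }(0,\varepsilon),\qquad b\psi=1\ \text{ on }(\ell-\varepsilon,\ell).
\]
It also gives $a\psi\le1$ and $b\psi\le1$ on all of $\T$, and hence $a=b$. The $a$ arcs beginning at $c$ therefore account for the whole sum \eqref{eq:slices} on $(c+\ell-\varepsilon,c+\ell)$. An arc containing $c+\ell$ would not be one of them, and would add a positive amount on part of this interval.
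\end{proof}

Fix a cut $c$. Then $c,c+\ell,c+2\ell,\dots$ are all cuts. An open arc of length $\ell$ that avoids these points has both its endpoints among them. Thus no $I_f$ contains an endpoint of another, and any two of these arcs are equal or disjoint.

Partition $F$ into \emph{rows} according to the value of $y_f$. Modulo $\Z^2$, a row $R$ lies in one coset of $\R v$. Its elements share the same arc $I_R$, and so have the same velocity. The tiles of the other rows miss the strip $\T\times I_R$, whence
\[
R\oplus A=\T\times I_R .
\]
This strip is $\R v$-invariant, and comparing measures gives $|R|=n\ell$ for every row. The rows form the partition required in (iii), and the proof of Theorem~\ref{thm:torus} is complete. \qed

\end{document}
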